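\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\herm}{\prescript{2}{}{A}_{2n-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_b}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title[Packings in Hermitian polar spaces]{Packings in Hermitian polar spaces\\ beyond linear programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

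\begin{abstract}
A $d$-code in the Hermitian polar space $\herm$ is a set of totally isotropic $n$-spaces of $\FF_{q^2}^{2n}$, any two of which meet in dimension at most $n-d$. For odd $d$, the linear programming bound of Schmidt and Wei\ss{} gives the largest size of such a code up to a constant factor. For even $d$, the order of magnitude has remained open. We determine it for $d=n-1$: for fixed $q$ and odd $n$, the largest size is of order $q^{2n}$, whereas the linear programming optimum is of order $q^{3n}$. We also improve the linear programming bound by a constant factor for all even $d$ with $4\le d<n$.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{$d$-code} in a finite metric space is a subset whose elements have pairwise distance at least $d$. The standard tool for bounding its size is Delsarte's linear program~\cite{Del}. We study codes in the polar space $\herm$, which is formed by the totally isotropic subspaces of $\FF_{q^2}^{2n}$ with respect to a nondegenerate Hermitian form. The metric space is the set $X$ of \emph{generators}, namely the totally isotropic $n$-spaces, with the distance $n-\dim(x\cap y)$. We write $A(n,d)$ for the largest size of a $d$-code in $X$.

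The main result of Schmidt and Wei\ss{} in~\cite{SW23} is a bound for codes in polar spaces, from which they derive a nearly complete classification of Steiner systems in these spaces. For $\herm$, it states that $A(n,d)\le\alpha(n,d)$ for an explicit number $\alpha(n,d)$, which we recall in Section~\ref{sec:even}. They later proved that $\alpha(n,d)$ is the exact optimum of the linear program~\cite{SW25}. In the other direction, additive codes of Hermitian matrices show that $A(n,d)\ge q^{n(n-d+1)}$. These are due to Schmidt~\cite{Sch} and, if $n$ and $d$ are both even, to Santonastaso and Zhou~\cite{SZ}.

For odd $d$, the two bounds differ by a constant factor. For even $d$ and fixed $q$, they differ by a factor of order $q^n$. Upper bounds below $\alpha(n,d)$ are known for $d=n$ (see~\cite{DKMS} and~\cite{Ihr}, for example) and, by passing to quotients of rank~$2$, for $d=2$. We know of none for $4\le d<n$.

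Our main result closes the gap for $d=n-1$.

\begin{theorem}\label{thm:main}
For every prime power $q$, there is a constant $C(q)$ such that
\[
q^{2n}\le A(n,n-1)\le C(q)\,q^{2n}\quad\text{for all odd $n\ge3$}.
\]
For $q=2$, we have $A(n,n-1)\le(\frac43+o(1))\,4^n$ as $n\to\infty$ through odd integers.
\end{theorem}

The lower bound is~\cite[Thm.~4]{Sch}, and the upper bounds appear to be new. Since $\alpha(n,n-1)$ is of order $q^{3n}$ for odd $n$, the linear program is off by an exponential factor. Theorem~\ref{thm:main} also shows that an $(n-1)$-code of Hermitian matrices exceeds the largest additive one by at most a constant factor. For the other even distances, we obtain a much smaller, but explicit, gain.

\begin{theorem}\label{thm:even}
For all $q$ and all even $d$ with $4\le d<n$, we have
\[
A(n,d)\le\frac{16q}{16q+1}\,\alpha(n,d).
\]
\end{theorem}

One would like to know the order of $A(n,d)$ for all even $d$, and our results fall short of this. We conjecture that it is $q^{n(n-d+1)}$ whenever $n$ is odd and $q$ and $n-d$ are fixed. Our proof uses compactness and gives no value of $C(q)$ for $q\ge3$. We also do not settle any of the cases of Steiner systems that remain open after~\cite{SW23} and the recent work of Xu, Feng, and Yu~\cite{XFY}.

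Both proofs represent generators by unit vectors. A large code of even minimum distance must have a center of mass far from the origin, and this forces a large second moment. The constraint is quadratic, so the linear program does not see it. The same two quantities were compared in~\cite[Prop.~3.2]{XFY} for a $1$-design with known inner distribution. In its simplest form, the comparison gives Theorem~\ref{thm:even} and the case $q=2$ of Theorem~\ref{thm:main}. For larger $q$, we also use that the second moment is invariant under the unitary $2\times2$ matrices (see~\cite{GNW} for symmetries of this kind). This multiplies the contribution of the center of mass by $q(q-1)/2$, except for the part that correlates with stabilizer states. That part is controlled by an integrality condition, in which the parity of $n$ enters.

In Section~\ref{sec:scheme} we recall the association scheme of $\herm$ and prove the quadratic constraint, which we apply in Section~\ref{sec:even}. Section~\ref{sec:stab} contains the required facts on stabilizer states, and Theorem~\ref{thm:main} is proved for general $q$ in Section~\ref{sec:main}.

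\section{The association scheme of the Hermitian polar space}\label{sec:scheme}

We refer to~\cite[\S~9.4]{BCN} and~\cite[\S\S~2, 3]{SW23} for background. Let $n\ge3$ and put $b=-q$. The distance relations on $X$ form an association scheme with $n$ classes. Each generator meets exactly $q^{n^2}$ generators trivially, and
\begin{equation}\label{eq:X}
|X|=\prod_{i=1}^n(1+q^{2i-1})<2q^{n^2}.
\end{equation}
As in~\cite{SW23}, let $Q'_k(i)$ be the $Q$-numbers for the second $Q$-polynomial ordering $E_0,E_n,E_1,E_{n-1},\dots$ of the idempotents. Then
\begin{equation}\label{eq:Q12}
Q'_1(i)=m\,b^{-i}\quad\text{and}\quad Q'_2(i)=\mu\,\frac{m\,b^{-2i}-1}{m-1},
\end{equation}
where the ranks of the two idempotents are
\[
m=\frac{q^{2n}+q}{q+1}\quad\text{and}\quad\mu=\frac{q^2(q^{2n}-1)(q^{2n-3}+1)}{(q^2-1)(q+1)}.
\]
For a nonempty subset $Y$ of $X$, let $a_k$ be the mean of $Q'_k(n-\dim(x\cap y))$ over all $(x,y)\in Y\times Y$. Thus $(|Y|a_k)$ is the dual distribution of $Y$, and we have $a_0=1$ and $a_k\ge0$ for all $k$.

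By~\eqref{eq:Q12}, there are unit vectors $e_x\in\RR^m$ such that $\ip{e_x}{e_y}=b^{-i}$ if $x$ and $y$ have distance $i$. Put
\[
w=\frac1{|Y|}\sum_{x\in Y}e_x\quad\text{and}\quad S=\frac1{|Y|}\sum_{x\in Y}e_xe_x^T.
\]

\begin{lemma}\label{lem:quad}
We have
\begin{equation}\label{eq:frame}
m\tr(S^2)-1\ge\frac{\max(m\|w\|^2-1,0)^2}{m-1}.
\end{equation}
In particular, if $a_1\ge1$, then $a_2\ge(a_1-1)^2/q^2$.
\end{lemma}
\begin{proof}
Let $\lambda$ be the largest eigenvalue of $S$. Since $\tr S=1$, we have $\lambda\ge1/m$ and $\tr(S^2)\ge\lambda^2+(1-\lambda)^2/(m-1)$. The latter says that $m\tr(S^2)-1\ge(m\lambda-1)^2/(m-1)$. The Cauchy--Schwarz inequality gives $w^TSw\ge\|w\|^4$, so $\lambda\ge\|w\|^2$ and~\eqref{eq:frame} follows. For the second assertion, note that $a_1=m\|w\|^2$ and $a_2=\mu(m\tr(S^2)-1)/(m-1)$ by~\eqref{eq:Q12}, and that
\[
\frac{\mu}{(m-1)^2}=\frac{q^2(q^{2n-3}+1)}{(q-1)(q^{2n}-1)}>\frac1{q^2}.\qedhere
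\]
\end{proof}

\section{Codes of even minimum distance}\label{sec:even}

Let $Y$ be a $d$-code in $X$. The proof of~\cite[Thm.~3.1]{SW23} rests on the identities
\[
|Y|\sum_{k=0}^{n-j}b^{kj}\bbin{n-k}{j}\frac{(b^{n-k+1};b)_j}{(q;b)_j}\,a_k=|X|\bbin{n}{j}\quad\text{for $0\le j\le d-1$},
\]
which follow from~\cite[Lem.~3.2]{SW23}. Here the brackets are Gaussian binomial coefficients and $(z;b)_j=\prod_{i=0}^{j-1}(1-zb^i)$. Write
\[
f_j=1-b^{-j}\quad\text{and}\quad\theta_i(k)=b^{-k}\,\frac{f_{n-i+1-k}\,f_{n+i-k}}{f_{n-i+1}\,f_{n+i}}.
\]
After division by the coefficient of $a_0$, the identities read
\begin{equation}\label{eq:identity}
\sum_{k=0}^{n-j}a_k\prod_{i=1}^j\theta_i(k)=\frac{|X|}{|Y|}\prod_{i=1}^j\frac{1+b^i}{1-b^{n+i}}\quad\text{for $0\le j\le d-1$}.
\end{equation}
For odd $d$, the bound of~\cite[Thm.~3.1]{SW23} is
\[
\alpha(n,d)=|X|\prod_{i=1}^{d-1}\frac{1+b^i}{1-b^{n+i}}.
\]
For even $d$, it can be written as
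\begin{equation}\label{eq:alpha}
\alpha(n,d)=\alpha(n,d-1)\,\frac{\eta+u}{1+u},\quad\text{where}\quad u=-\theta_{d-1}(1)\quad\text{and}\quad\eta=\frac{1+b^{d-1}}{1-b^{n+d-1}}.
\end{equation}

We now combine~\eqref{eq:identity} with Lemma~\ref{lem:quad}.

\begin{proof}[Proof of Theorem~\ref{thm:even}]
For $0\le k\le n-d+2$, put $\gamma_k=\prod_{i=1}^{d-2}\theta_i(k)$, $\beta_k=\gamma_ka_k$, and $\theta(k)=\theta_{d-1}(k)$. Since $d$ is even, we have $\gamma_k>0$ and so $\beta_k\ge0$. Also $\beta_0=\theta(0)=1$ and $\theta(n-d+2)=0$. From~\eqref{eq:identity} we have
\[
\sum_k\beta_k=\frac{\alpha(n,d-1)}{|Y|}\quad\text{and}\quad\sum_k\beta_k\theta(k)=\eta\sum_k\beta_k.
\]
With $\Delta=\alpha(n,d)/|Y|-1\ge0$, these equations and~\eqref{eq:alpha} give
\begin{equation}\label{eq:Delta}
\sum_k\beta_k=(1+\Delta)\,\frac{1+u}{\eta+u}\quad\text{and}\quad\sum_{k\ge2}\beta_k(\theta(k)+u)=(1+u)\Delta.
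\end{equation}
We have to show that $\Delta\ge1/(16q)$.

We first estimate the coefficients. The ratio $g_j=f_j/f_{j+1}$ lies in $[\frac23,1]$ for even $j\ge2$ and in $[1,\frac65]$ for odd $j\ge3$. For $1\le i\le d-1$, we have $-\theta_i(1)=g_{n-i}\,g_{n+i-1}/q$, where the two indices are at least $2$ and have different parity. Hence
\[
\frac2{3q}\le u\le\frac6{5q}\quad\text{and}\quad\gamma_1\le\frac9{25}.
\]
We also have $|\eta|<q^{-n}\le q^{-5}$ and
\[
\frac{\gamma_2}{\gamma_1^2}=\prod_{i=1}^{d-2}\frac{g_{n-i-1}\,g_{n+i-2}}{g_{n-i}\,g_{n+i-1}}=\frac{g_{n-d+1}}{g_{n+d-3}}\ge\frac23,
\]
since the last two indices have the same parity. For even $k$, we have $\theta(k)\ge0$. For odd $k\ge3$, we have
\[
\frac{\theta(k)}{\theta(1)}=q^{1-k}\,\frac{f_{n-d+2-k}}{f_{n-d+1}}\,\frac{f_{n+d-1-k}}{f_{n+d-2}}\le\frac38,
\]
because the fraction with even indices is at most $1$ and the one with odd indices is at most $\frac32$. Thus $\theta(2)+u\ge u$ and $\theta(k)+u\ge u/2$ for all $k\ge2$.

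Since $(1+u)/u\le2q$, the second equation in~\eqref{eq:Delta} now yields
\[
\beta_2\le2q\Delta\quad\text{and}\quad\sum_{k\ge2}\beta_k\le4q\Delta,
\]
and then the first one yields
\[
\beta_1-\gamma_1\ge\frac{1-\eta}{\eta+u}-4q\Delta-\gamma_1\ge\frac{3q}4-4q\Delta-\frac9{25}\ge q\Big(\frac9{16}-4\Delta\Big).
\]
Suppose that $\Delta<1/(16q)$. Then $\beta_1-\gamma_1\ge7q/16$, so $a_1\ge1$, and Lemma~\ref{lem:quad} gives the contradiction
\[
\frac18>2q\Delta\ge\beta_2\ge\frac{\gamma_2}{\gamma_1^2}\,\frac{(\beta_1-\gamma_1)^2}{q^2}\ge\frac23\Big(\frac7{16}\Big)^2>\frac18.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $q=2$]
Let $n$ be odd and let $Y$ be an $(n-1)$-code. The number $k=2^n\ip{e_x}{e_y}$ equals $-1$ or $2$ for distinct $x,y\in Y$. Average $(k+1)(k-2)$ over $Y\times Y$ and put $z=2^n\max(\|w\|^2-1/m,0)$. Using~\eqref{eq:frame}, we obtain
\[
\frac{(2^n+1)(2^n-2)}{|Y|}=4^n\tr(S^2)-2^n\|w\|^2-2\ge\frac{4^n-2^n}{m}+z^2-z-2.
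\]
Since $m=(4^n+2)/3$ and $z^2-z\ge-\frac14$, the right-hand side is at least $\frac34-o(1)$.
\end{proof}

\section{Hermitian matrices and stabilizer states}\label{sec:stab}

Let $p$ be the characteristic of $\FF_q$ and let $\psi$ be a nontrivial additive character of $\FF_q$. For $\lambda\in\FF_{q^2}$, write $\bar\lambda=\lambda^q$, $N(\lambda)=\lambda\bar\lambda$, and $\Tr(\lambda)=\lambda+\bar\lambda$. A star denotes the conjugate transpose. Put $E=\FF_{q^2}^n$ and $D=|E|=q^{2n}$. Let $H=\CC^E$ carry the standard inner product, taken to be linear in the second argument.

For $z=(z_1,z_2)\in E^2$, define a unitary operator $W_z$ on $H$ by
\[
(W_zf)(x)=\psi(\Tr(z_2^*x))\,f(x+z_1).
\]
The operators $D^{-1/2}W_z$ form an orthonormal basis of the operators on $H$. The product $W_zW_{z'}$ is a scalar multiple of $W_{z+z'}$, and
\[
W_zW_{z'}=\psi([z,z'])\,W_{z'}W_z,\quad\text{where}\quad[z,z']=\Tr\big((z'_2)^*z_1-z_2^*z'_1\big).
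\]
For an additive subgroup $R$ of $E^2$, let $R^\perp$ be its annihilator under $\psi([\cdot,\cdot])$. We call $R$ \emph{isotropic} if $R\subseteq R^\perp$ and \emph{Lagrangian} if $R=R^\perp$, in which case $|R|=D$. These subgroups need not be $\FF_q$-subspaces.

If $R$ is isotropic, then the $W_z$ with $z\in R$ have $|R|$ common eigenspaces, each of dimension $D/|R|$. We call them the \emph{stabilizer spaces} of $R$. The projection onto the one with eigenvalues $e(z)$ is $|R|^{-1}\sum_{z\in R}\overline{e(z)}\,W_z$. A \emph{stabilizer state} is a unit vector in a stabilizer space of a Lagrangian. We use the following standard facts.
\begin{enumerate}[(S1)]
\item Each stabilizer space of $R$ has an orthonormal basis of stabilizer states whose Lagrangian contains $R$.
\item The projection of a stabilizer state onto a stabilizer space is a scalar multiple of a stabilizer state.
\item If $s$ and $s'$ are stabilizer states with Lagrangians $L$ and $L'$, then $|\ip{s}{s'}|^2$ equals $0$ or $|L\cap L'|/D$.
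\end{enumerate}
For (S1), extend $R$ to a Lagrangian. For (S2), note that a nonzero projection of a state with Lagrangian $L$ is a common eigenvector for the Lagrangian $R+(L\cap R^\perp)$. For (S3), take the trace of the product of the two projections.

With a Hermitian $n\times n$ matrix $M$ we associate the vector $v_M\in H$ given by
\[
v_M(x)=q^{-n}\psi(x^*Mx).
\]
It is a stabilizer state, and its Lagrangian $B_M=\{(x,-Mx):x\in E\}$ is an $\FF_{q^2}$-subspace. Diagonalizing $M-M'$ and using $\sum_\lambda\psi(N(\lambda))=-q$, we find that
\begin{equation}\label{eq:gram}
\ip{v_M}{v_{M'}}=(-q)^{-\rk(M-M')}.
\end{equation}

All of this also applies to $H\otimes H=\CC^{E\times E}$, with the operators $W_z\otimes W_{z'}$. Let $G$ be the group of unitary $2\times2$ matrices over $\FF_{q^2}$ and let $G_0$ be its subgroup of monomial matrices. Every matrix in $G\setminus G_0$ has four nonzero entries, and the index of $G_0$ in $G$ is
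\[
\kappa=q(q-1)/2.
\]
A matrix $U=(u_{ij})\in G$ acts on pairs of vectors by $U(x,x')=(u_{11}x+u_{12}x',u_{21}x+u_{22}x')$ and on $H\otimes H$ by $UF=F\circ U^{-1}$. This action fixes each $v_M\otimes v_M$. It conjugates $W_z\otimes W_{z'}$ to the operator belonging to $U(z,z')$. Hence it maps a stabilizer state with Lagrangian $\Lambda$ to one with Lagrangian $U\Lambda$.

For $f\in H$, put $\partial f(h,k)=\sum_xf(x)\overline{f(x+h)}\,\overline{f(x+k)}f(x+h+k)$. The \emph{Gowers norm} of $f$ with respect to counting measure is given by
\[
\|f\|_{U^3}^8=\sum_{h,k\in E}|\partial f(h,k)|^2=\frac1D\sum_{z\in E^2}|\ip{f}{W_zf}|^4,
\]
where the second equality is Parseval's identity in $k$. Since $\sum_z|\ip{f}{W_zf}|^2=D\|f\|^4$, we have $\|f\|_{U^3}\le\|f\|$.

\begin{lemma}\label{lem:rotate}
For all $U\in G\setminus G_0$ and all $f_1,f_2,f_3,f_4\in H$, we have
\[
|\ip{U(f_1\otimes f_2)}{f_3\otimes f_4}|\le\|f_1\|_{U^3}\|f_2\|_{U^3}\|f_3\|\,\|f_4\|.
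\]
\end{lemma}
\begin{proof}
View $U(f_1\otimes f_2)$ as the matrix $T(x,y)=f_1(t_1x+t_2y)f_2(t_3x+t_4y)$, where $t_1,\dots,t_4\ne0$ are the entries of $U^{-1}$. The fourth power of its operator norm is at most
\begin{align*}
\tr((TT^*)^2)&=\sum_{x,y,h,k}T(x,y)\overline{T(x+h,y)}\,\overline{T(x,y+k)}\,T(x+h,y+k)\\
&=\sum_{h,k}\partial f_1(t_1h,t_2k)\,\partial f_2(t_3h,t_4k).
\end{align*}
By the Cauchy--Schwarz inequality, this is at most $\|f_1\|_{U^3}^4\|f_2\|_{U^3}^4$.
\end{proof}

We also need an inverse theorem. For $p=2$, it was proved with polynomial bounds by Arunachalam and Dutt~\cite{AD}, see also~\cite{BDH} and~\cite{MT}. The appendix contains a short proof for all $p$, which follows the strategy of~\cite{AD} and~\cite{BDH}.

\begin{lemma}\label{lem:inverse}
For each $\epsilon>0$, there is a $\delta>0$, depending only on $\epsilon$ and $p$, such that every unit vector $f\in H$ with $\|f\|_{U^3}^8\ge\epsilon$ satisfies $|\ip{s}{f}|\ge\delta$ for some stabilizer state $s$.
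\end{lemma}

\section{Nonexistence of large $(n-1)$-codes}\label{sec:main}

We now prove Theorem~\ref{thm:main} for arbitrary $q$. Fix $q$ and suppose that no constant $C(q)$ exists. By~\eqref{eq:X} and averaging, for each code there is a generator that meets at least half of its members trivially. The generators that meet a fixed one trivially correspond to the Hermitian matrices, with the distance $\rk(M-M')$~\cite[\S~9.5.E]{BCN}. Hence, for $n$ in an infinite sequence of odd integers, there are $(n-1)$-codes $Z$ of Hermitian $n\times n$ matrices with
\begin{equation}\label{eq:large}
|Z|/q^{2n}\to\infty.
\end{equation}
We suppress the dependence on $n$. Put $\xi_M=q^{n/2}v_M$. Then $\|\xi_M\|^2=q^n$ and, by~\eqref{eq:gram},
\begin{equation}\label{eq:two}
\ip{\xi_M}{\xi_{M'}}\in\{-1,q\}\quad\text{for distinct $M,M'\in Z$}.
\end{equation}
Let $\EE$ denote the mean over $M\in Z$ and put $\omega=\EE\,\xi_M$. We first make $Z$ quasirandom by an increment argument.

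\begin{lemma}\label{lem:regular}
After replacing $Z$ by a subset that still satisfies~\eqref{eq:large}, we have
\begin{equation}\label{eq:regular}
\max_{\|f\|=1}\EE\,|\ip{f}{\xi_M-\omega}|^2\to0.
\end{equation}
\end{lemma}
\begin{proof}
For a nonempty subset $Z'$ of $Z$, let $\omega(Z')$ be the mean of $\xi_M$ over $Z'$ and put $h(Z')=\|\omega(Z')\|^2-q^n/|Z'|$. By~\eqref{eq:two}, we have $-1\le h(Z')\le q$. Put $\epsilon=2(q+1)/\log(|Z|/q^{2n})$, which tends to $0$, and choose $Z'$ to maximize $h(Z')+\epsilon\log|Z'|$. Then $\epsilon\log(|Z|/|Z'|)\le q+1$, and so $|Z'|/q^{2n}\ge(|Z|/q^{2n})^{1/2}$. We replace $Z$ by $Z'$.

If $Z$ is partitioned into nonempty sets $Z_1,Z_2$ of relative sizes $\pi_1,\pi_2$, then maximality gives $h(Z_i)\le h(Z)-\epsilon\log\pi_i$. Hence
\[
\sum_{i=1}^2\pi_i\|\omega(Z_i)-\omega\|^2=\sum_{i=1}^2\pi_ih(Z_i)-h(Z)+\frac{q^n}{|Z|}\le\epsilon\log2+\frac{q^n}{|Z|}.
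\]
Therefore $\|\EE\,1_{Z_1}(M)(\xi_M-\omega)\|\to0$ uniformly over all subsets $Z_1$ of $Z$.

Let $\sigma$ be the maximum in~\eqref{eq:regular}, let $f$ attain it, and put $\phi(M)=\ip{f}{\xi_M-\omega}$. Splitting $Z$ according to the signs of the real and imaginary parts of $\phi$, we obtain $\EE|\phi|\to0$. The vector $f$ satisfies the eigenvalue equation $\sigma f=\EE\,\overline{\phi(M)}(\xi_M-\omega)$, and $\EE\,\phi=0$. For $M'\in Z$, we thus have $\sigma\phi(M')=\EE\,\phi(M)\ip{\xi_M}{\xi_{M'}-\omega}$. By~\eqref{eq:two}, we have $|\ip{\xi_M}{\omega}|\le q+1$ and
\[
\sigma|\phi(M')|\le(2q+1)\,\EE|\phi|+\frac{q^n}{|Z|}\,|\phi(M')|.
\]
Multiply by $|\phi(M')|$ and average to get $\sigma^2\le(2q+1)(\EE|\phi|)^2+\sigma q^n/|Z|$. Hence $\sigma\to0$.
\end{proof}

Next we consider the second moment. The set $\Omega=\{(x,y)\in E\times E:xx^*+yy^*=0\}$ is $G$-invariant and consists of the pairs $(x,\lambda x)$ with $N(\lambda)=-1$. Every $\xi_M\otimes\xi_M$ takes the value $q^{-n}$ on $\Omega$. Therefore
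\[
\Theta=\EE\,\xi_M\otimes\xi_M-q^{-n}1_\Omega
\]
is $G$-invariant and vanishes on $\Omega$. Since $|\Omega|=1+(q+1)(q^{2n}-1)$, we have $\|\EE\,\xi_M\otimes\xi_M\|^2=\|\Theta\|^2+q+1+o(1)$. Averaging $(k+1)(k-q)$ with $k=\ip{\xi_M}{\xi_{M'}}$ over $Z\times Z$ gives
\begin{equation}\label{eq:defect}
\|\Theta\|^2-(q-1)\|\omega\|^2+1=\frac{(q^n+1)(q^n-q)}{|Z|}+o(1)\to0.
\end{equation}
Since $\|\omega\|$ is bounded, so is $\|\Theta\|$. We shall show that the left-hand side of~\eqref{eq:defect} is at least $1/q^2$ in the limit.

Fix a nonprincipal ultrafilter on our sequence of integers $n$. From now on, limits are taken along this ultrafilter, and statements about sequences of subgroups are meant to hold on a set in the ultrafilter. Let $\cH$ be the ultraproduct of the spaces $H$, that is, the Hilbert space of bounded sequences modulo those whose norm has limit $0$. Define $\cH^{(2)}$ from $H\otimes H$ in the same way. We regard $\omega$ and $\Theta$ as elements of $\cH$ and $\cH^{(2)}$. The matrix $1_\Omega$ has at most $q+1$ ones in each row and column, so its operator norm is at most $q+1$. Together with~\eqref{eq:regular}, this gives
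\begin{equation}\label{eq:product}
\ip{f\otimes f'}{\Theta}=\ip{f}{\omega}\ip{f'}{\omega}\quad\text{for all $f,f'\in\cH$}.
\end{equation}

We also use the terms Lagrangian and stabilizer state for sequences of such objects. By (S3), two stabilizer states in $\cH$ are either proportional, and then have the same Lagrangian, or satisfy $|\ip{s}{s'}|^2\le1/p$. Call two Lagrangians $L,L'$ \emph{commensurable} if the index of $L\cap L'$ in $L$ is bounded. This is an equivalence relation. Let $\cH_L$ be the closed span of the stabilizer states whose Lagrangian is commensurable with $L$. By (S3), the spaces $\cH_L$ for different classes are orthogonal. The same remarks and notation apply to $\cH^{(2)}$.

\begin{lemma}\label{lem:decompose}
There is an at most countable set $I$, possibly empty, such that
\[
\omega=\sum_{i\in I}c_is_i+g,
\]
where $c_i\ne0$, the $s_i$ are stabilizer states with pairwise incommensurable Lagrangians $L_i$, and $g$ is orthogonal to all stabilizer states. Moreover $\lim\|g\|_{U^3}=0$.
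\end{lemma}
\begin{proof}
Consider finitely many stabilizer states with Lagrangians commensurable with $L$. The elements $z$ in the intersection of these Lagrangians for which $W_z$ has the same eigenvalue on all the states form a subgroup of bounded index. Hence the states lie in a stabilizer space of bounded dimension, which is contained in $\cH_L$ by (S1). Let $\Pi$ be the projection onto it. By~\eqref{eq:regular}, we can choose $M\in Z$ such that $\|\Pi\xi_M-\Pi\omega\|\to0$. Thus $\Pi\omega$ is a multiple of a stabilizer state by (S2).

The projection of $\omega$ onto $\cH_L$ is a limit of such vectors $\Pi\omega$. It is again a multiple of a stabilizer state, since nonproportional states satisfy $|\ip{s}{s'}|^2\le1/p$. Summing over all classes gives the decomposition. The last assertion follows from Lemma~\ref{lem:inverse}.
\end{proof}

\begin{lemma}\label{lem:closure}
Let $i,j\in I$ and $U\in G$, and put $\Lambda=U(L_i\oplus L_j)$. Then the projection of $\Theta$ onto $\cH^{(2)}_\Lambda$ is $c_ic_jU(s_i\otimes s_j)$. If $\Lambda$ is commensurable with a Lagrangian of the form $L\oplus L'$, then there are $k,\ell\in I$ such that $\Lambda=L_k\oplus L_\ell$ and $U(s_i\otimes s_j)$ is proportional to $s_k\otimes s_\ell$.
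\end{lemma}
\begin{proof}
A Lagrangian commensurable with $L\oplus L'$ contains $R\oplus R'$ for subgroups $R$ and $R'$ of bounded index in $L$ and $L'$. By (S1), the space $\cH^{(2)}_{L\oplus L'}$ is therefore the closed span of the vectors $f\otimes f'$ with $f\in\cH_L$ and $f'\in\cH_{L'}$. By~\eqref{eq:product}, the projection of $\Theta$ onto this space is zero or of the form $c_kc_\ell\,s_k\otimes s_\ell$, and for $L_i\oplus L_j$ it is $c_ic_j\,s_i\otimes s_j$. Since $U\Theta=\Theta$, the first assertion follows. The second follows by comparing the two expressions for the same nonzero projection.
\end{proof}

We now describe the weights $|c_i|^2$. For $i\in I$, the set
\[
K_i=\{\lambda\in\FF_{q^2}:\lambda L_i\subseteq L_i\}
\]
is a subfield of $\FF_{q^2}$. Call $i$ and $j$ equivalent if $L_j=\lambda L_i$ for some $\lambda\ne0$ with $N(\lambda)\in K_i$. Then $K_j=K_i$, so this is an equivalence relation on $I$. Let $O$ be one of its classes, let $K$ be the corresponding field, and write $K\cap\FF_q=\FF_r$. Either $K=\FF_r$, or $K=\FF_{r^2}$ and $q$ is an odd power of $r$. Put
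\[
x_O=q\sum_{i\in O}|c_i|^2\quad\text{and}\quad\tau_O=\begin{cases}r/2&\text{if $K=\FF_r$}\\ r(r-1)/2&\text{if $K=\FF_{r^2}$}.\end{cases}
\]

\begin{lemma}\label{lem:weights}
Each class $O$ has size $(q+1)(r-1)/(|K|-1)$, and $|c_i|$ is constant on $O$. Moreover $x_O\le1+1/q$ or $x_O\ge2\tau_O$.
\end{lemma}
\begin{proof}
Let $i\in O$ and let $\lambda$ be one of the $(q+1)(r-1)$ elements with $N(\lambda)\in\FF_r^*$. Every element of a finite field is a sum of two squares, so $N(\lambda)^{-1}=t_1^2+t_2^2$ for some $t_1,t_2\in\FF_r$. The matrix
\[
U=\lambda\begin{pmatrix}t_1&t_2\\-t_2&t_1\end{pmatrix}
\]
lies in $G$ and maps $L_i\oplus L_i$ to $\lambda L_i\oplus\lambda L_i$. By Lemma~\ref{lem:closure}, we have $\lambda L_i=L_j$ for some $j\in I$. Since the stabilizer of $L_i$ in $\FF_{q^2}^*$ is $K^*$, this gives the size of $O$.

By~\eqref{eq:regular}, we can choose $M\in Z$ such that $\lim\ip{s_j}{\xi_M}=c_j$ for all $j\in O$. Then (S3) gives
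\[
|c_j|^2=\lim\frac{|L_j\cap B_M|}{q^n}.
\]
This does not depend on $j\in O$, because $B_M$ is an $\FF_{q^2}$-subspace. The sequence consists of powers of $p$ and has a positive limit, so it equals its limit on a set in the ultrafilter. Now $|L_j\cap B_M|$ is a power of $|K|$ and $n$ is odd. Hence $q^2|c_j|^2=r^e$ for an integer $e$, which is odd if $K=\FF_{r^2}$. We obtain
\[
x_O=\Big(1+\frac1q\Big)\frac{r-1}{|K|-1}\,r^e.
\]
If $K=\FF_r$, then $x_O\le1+1/q$ for $e\le0$ and $x_O>r$ for $e\ge1$. If $K=\FF_{r^2}$, then $x_O<1+1/q$ for $e\le1$ and $x_O>r^3/(r+1)>r(r-1)$ for $e\ge3$.
\end{proof}

The next lemma takes the place of Lemma~\ref{lem:quad}. Put $x=q\|\omega\|^2$, so that $x\ge\sum_Ox_O$.

\begin{lemma}\label{lem:bessel}
We have
\[
\|\Theta\|^2\ge\frac{\kappa}{q^2}\bigg(x^2-\sum_Ox_O^2\Big(1-\frac1{\tau_O}\Big)\bigg).
\]
\end{lemma}
\begin{proof}
We exhibit pairwise orthogonal vectors $v$ with $\ip{v}{\Theta}=\|v\|^2$. By Bessel's inequality, the sum of their squared norms is at most $\|\Theta\|^2$.

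First take the projections of $\Theta$ onto $\cH^{(2)}_\Lambda$, one for each commensurability class that contains some $\Lambda=U(L_i\oplus L_j)$. Let $G_{ij}$ be the set of all matrices in $G$ that map $L_i\oplus L_j$ to some $L_k\oplus L_\ell$. By Lemma~\ref{lem:closure}, it is a union of cosets $G_0U$ and contains $G_0$. Let $\rho_{ij}$ be the number of these cosets. By the same lemma, the projection belonging to $U(L_i\oplus L_j)$ has squared norm $|c_ic_j|^2$, and its class contains $U'(L_k\oplus L_\ell)$ for exactly $|G_{ij}|$ triples $(U',k,\ell)$, one for each $U'$ with $(U')^{-1}U\in G_{ij}$. These projections therefore contribute
\[
\sum_{U\in G}\sum_{i,j\in I}\frac{|c_ic_j|^2}{|G_{ij}|}=\kappa\sum_{i,j\in I}\frac{|c_ic_j|^2}{\rho_{ij}}.
\]

Next put $\omega'=\omega-g$ and
\[
\Gamma=\omega\otimes\omega-\omega'\otimes\omega'=g\otimes\omega+\omega'\otimes g.
\]
By~\eqref{eq:product}, we have $\ip{U\Gamma}{\Theta}=\ip{\Gamma}{\Theta}=\|\omega\|^4-\|\omega'\|^4=\|\Gamma\|^2$ for all $U\in G$. If $U\notin G_0$, then $U\Gamma$ is orthogonal to every product $f\otimes f'$ by Lemmas~\ref{lem:rotate} and~\ref{lem:decompose}. If $U\in G_0$, then $U\Gamma$ is orthogonal to every $s_i\otimes s_j$, since $U^{-1}(s_i\otimes s_j)$ is proportional to some $s_k\otimes s_\ell$. Thus, as $U$ runs through representatives of $G/G_0$, the $\kappa$ vectors $U\Gamma$ are orthogonal to each other and to the projections above. Since $\|\omega'\|^4=\sum_{i,j}|c_ic_j|^2$, we conclude that
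\begin{equation}\label{eq:bessel}
\|\Theta\|^2\ge\kappa\bigg(\|\omega\|^4-\sum_{i,j\in I}|c_ic_j|^2\Big(1-\frac1{\rho_{ij}}\Big)\bigg).
\end{equation}

It remains to bound $\rho_{ij}$. Let $i\in O$ and suppose that $U\in G\setminus G_0$ maps $L_i\oplus L_j$ to $L_k\oplus L_\ell$. Since all Lagrangians in $E^2$ have the same size, we have $u_{11}L_i=u_{12}L_j=L_k$ and $u_{21}L_i=u_{22}L_j=L_\ell$. Put $\lambda=u_{11}/u_{12}$. The rows of $U$ are orthonormal, so $N(\lambda)\ne-1$ and $u_{21}/u_{22}=-1/\bar\lambda$. Hence $L_j=\lambda L_i=\bar\lambda^{-1}L_i$, which shows that $N(\lambda)\in\FF_r\setminus\{0,-1\}$ and $j\in O$. The two-element set $\{\lambda,-1/\bar\lambda\}$ determines both $j$ and the coset $G_0U$, and there are $(q+1)(r-2)/2$ such sets. Therefore $\rho_{ij}=1$ for $j\notin O$, and Lemma~\ref{lem:weights} gives
\[
\sum_{j\in O}\rho_{ij}\le|O|+\frac{(q+1)(r-2)}2=|O|\,\tau_O.
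\]
By convexity, $\sum_{j\in O}1/\rho_{ij}\ge|O|/\tau_O$. Since $|c_j|$ is constant on $O$, the lemma follows from~\eqref{eq:bessel}.
\end{proof}

We can now complete the proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\kappa/q^2=\frac12(1-1/q)$, it follows from~\eqref{eq:defect} and Lemma~\ref{lem:bessel} that
\begin{equation}\label{eq:final}
0\ge\frac1q+\Big(1-\frac1q\Big)F,\quad\text{where}\quad F=1-x+\frac{x^2}2-\frac12\sum_Ox_O^2\Big(1-\frac1{\tau_O}\Big).
\end{equation}
We show that $F\ge-1/q$. If $x_O\le x/2$ for all $O$, then $\sum_Ox_O^2\le x^2/2$ and so $F\ge(1-x/2)^2\ge0$. Otherwise, fix $O$ with $x_O>x/2$. The other classes contribute at most $(x-x_O)^2$ to the sum in $F$, and so
\[
F\ge(1-x_O)\big(1-(x-x_O)\big)+\frac{x_O^2}{2\tau_O}.
\]
If $x_O\le1$, then $x-x_O<1$ and again $F\ge0$. If $x_O>1$, then $F\ge1-x_O+x_O^2/(2\tau_O)$. This is at least $-1/q$ if $x_O\le1+1/q$ and at least $1$ if $x_O\ge2\tau_O$. By Lemma~\ref{lem:weights}, there are no other cases.

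Now~\eqref{eq:final} gives $0\ge1/q^2$. This contradiction shows that $C(q)$ exists.
\end{proof}

\appendix
\section{The inverse theorem}

We use the following consequence of the Balog--Szemer\'edi--Gowers theorem and of Ruzsa's version of Freiman's theorem for groups of bounded exponent~\cite[\S\S~2.5, 5.4]{TV}. For each $c>0$, there is a constant $C$, depending only on $c$ and $p$, with the following property. If a finite subset $S$ of an $\FF_p$-vector space contains at least $c|S|^3$ solutions of $z_1+z_2=z_3+z_4$, then some subgroup $V$ satisfies $|V|\le C|S|$ and $|S\cap V|\ge|S|/C$.

\begin{proof}[Proof of Lemma~\ref{lem:inverse}]
Put $\phi(z)=|\ip{f}{W_zf}|^2$, so that $0\le\phi\le1$ and $\sum_z\phi(z)=D$. Let $P$ be the projection onto $f$. Expanding $P$ in the basis $(W_z)$ gives
\[
\phi(y)=\tr(PW_yPW_y^*)=\frac1D\sum_z\phi(z)\,\psi([y,z]).
\]
By Parseval's identity and by Jensen's inequality for the probability distribution $\phi/D$, the convolution of $\phi$ with itself satisfies
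\[
\|\phi*\phi\|^2=D^2\sum_y\phi(y)^4\ge D^3\Big(\frac1D\sum_y\phi(y)^2\Big)^3\ge\epsilon^3D^3.
\]
Let $S=\{z:\phi(z)\ge\epsilon^3/16\}$ and $\phi'=\phi\,(1-1_S)$. Then $\|\phi'\|^2\le\epsilon^3D/16$, and so $\|\phi*\phi'\|^2\le\epsilon^3D^3/16$. Since $\phi*\phi\le1_S*1_S+2\,\phi*\phi'$ pointwise, we obtain $\|1_S*1_S\|^2\ge\epsilon^3D^3/4$. The left-hand side counts the solutions of $z_1+z_2=z_3+z_4$ in $S$ and is at most $|S|^3$. Hence $\epsilon D/2\le|S|\le16D/\epsilon^3$. The result quoted above now gives a subgroup $V$ of $E^2$ with
\begin{equation}\label{eq:V}
\frac1{|V|}\Big(\sum_{z\in V}\phi(z)\Big)^2\ge\delta D,
\end{equation}
where $\delta>0$ depends only on $\epsilon$ and $p$.

The subgroup $R=V\cap V^\perp$ is isotropic. The operator $T=\sum_{z\in V}W_z\otimes W_z^*$ is Hermitian and satisfies
\[
T^2=\sum_{y,z\in V}\psi([z,y])\,W_y\otimes W_y^*=|V|\sum_{y\in R}W_y\otimes W_y^*.
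\]
From $\ip{f\otimes f}{T(f\otimes f)}^2\le\ip{f\otimes f}{T^2(f\otimes f)}$ and~\eqref{eq:V} we find that
\[
\delta D\le\sum_{y\in R}\phi(y)=|R|\sum_\Pi\|\Pi f\|^4\le|R|\max_\Pi\|\Pi f\|^2,
\]
where $\Pi$ runs through the projections onto the stabilizer spaces of $R$. Since $|R|\le D$, some $\Pi$ satisfies $\|\Pi f\|^2\ge\delta$, and its rank is $D/|R|\le1/\delta$. By (S1), its image contains a stabilizer state $s$ with $|\ip{s}{f}|^2\ge\delta^2$.
\end{proof}

\begin{thebibliography}{DKMS08}

\bibitem[AD24]{AD}
S.~Arunachalam and A.~Dutt, \emph{Polynomial-time tolerant testing stabilizer states}, arXiv:2408.06289.

\bibitem[BDH25]{BDH}
Z.~Bao, P.~van Dordrecht, and J.~Helsen, \emph{Tolerant testing of stabilizer states with a polynomial gap via a generalized uncertainty relation}, Proc.\ 57th ACM Symposium on Theory of Computing, 2025.

\bibitem[BCN89]{BCN}
A.~E. Brouwer, A.~M. Cohen, and A.~Neumaier, \emph{Distance-regular graphs}, Springer, Berlin, 1989.

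\bibitem[DKMS08]{DKMS}
J.~De~Beule, A.~Klein, K.~Metsch, and L.~Storme, \emph{Partial ovoids and partial spreads in Hermitian polar spaces}, Des. Codes Cryptogr. \textbf{47} (2008), 21--34.

\bibitem[Del73]{Del}
Ph.~Delsarte, \emph{An algebraic approach to the association schemes of coding theory}, Philips Res. Rep. Suppl. \textbf{10} (1973).

\bibitem[GNW21]{GNW}
D.~Gross, S.~Nezami, and M.~Walter, \emph{Schur--Weyl duality for the Clifford group with applications: property testing, a robust Hudson theorem, and de Finetti representations}, Comm. Math. Phys. \textbf{385} (2021), 1325--1393.

\bibitem[Ihr14]{Ihr}
F.~Ihringer, \emph{A new upper bound for constant distance codes of generators on Hermitian polar spaces of type $H(2d-1,q^2)$}, J. Geom. \textbf{105} (2014), 457--464.

\bibitem[MT24]{MT}
S.~Mehraban and M.~Tahmasbi, \emph{Improved bounds for testing low stabilizer complexity states}, arXiv:2410.24202.

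\bibitem[SZ26]{SZ}
P.~Santonastaso and Y.~Zhou, \emph{New maximum Hermitian $d$-codes and new invariants from skew polynomial rings}, arXiv:2610.26048.

\bibitem[Sch18]{Sch}
K.-U. Schmidt, \emph{Hermitian rank distance codes}, Des. Codes Cryptogr. \textbf{86} (2018), 1469--1481.

\bibitem[SW23]{SW23}
K.-U. Schmidt and C.~Wei\ss, \emph{Packings and Steiner systems in polar spaces}, Comb. Theory \textbf{3} (2023), no.~1, \#11.

\bibitem[SW25]{SW25}
K.-U. Schmidt and C.~Wei\ss, \emph{The linear programming optimum for packings in classical association schemes}, arXiv:2508.12806.

\bibitem[TV06]{TV}
T.~Tao and V.~Vu, \emph{Additive combinatorics}, Cambridge University Press, Cambridge, 2006.

\bibitem[XFY26]{XFY}
L.~Xu, T.~Feng, and S.~Yu, \emph{On the nonexistence of Steiner systems in finite classical polar spaces}, arXiv:2612.10412.

\end{thebibliography}

\end{document}
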